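# Non-Formation of Type I Implosion for the Viscous Shallow Water Equations with Large Initial Data and No Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is not known whether smooth flows of viscous shallow water stay smooth when no symmetry is imposed. We consider the two-dimensional system with viscous term $\nu h\Delta \boldsymbol u$, for which the energy is not monotone and the volume is invariant under the scaling. For smooth initial data of arbitrary size, with arbitrary vorticity and possibly with dry regions, we prove that no singularity forms at the self-similar rate. If the life span $T$ is finite, then both $(T-t)\|h\|_{L^\infty}$ and $\sqrt{T-t}\,\|\boldsymbol u\|_{L^\infty}$ are unbounded. The proof shows that blow-up limits are irrotational and that the convex hull of their wet region cannot shrink. For the three-dimensional degenerate compressible Navier–Stokes equations, we also exclude localized self-similar implosions of spherical symmetry in the range $3\le\gamma\le 7+4\sqrt2$. Unconditional global regularity is not obtained in either case.

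## 1. Introduction

The viscous shallow water equations in $\mathbb R^2$ read

$$
h_t+\operatorname{div}(h\boldsymbol u)=0,\qquad (h\boldsymbol u)_t+\operatorname{div}(h\boldsymbol u\otimes \boldsymbol u)+gh\nabla h=V(h,\boldsymbol u). \tag{1.1}
$$

Here $h\ge0$ is the depth, $\boldsymbol u$ is the horizontal velocity, and $g>0$ is a constant. Several viscous terms $V$ are in use, among them $\nu\operatorname{div}(hD(\boldsymbol u))$, $\nu\operatorname{div}(h\nabla \boldsymbol u)$ and $\nu h\Delta \boldsymbol u$, where $\nu>0$ and $D(\boldsymbol u)$ is the symmetric gradient. We refer to Gent [6] and Lions [14].

For the conservative viscous terms, global weak solutions were constructed by Bresch–Desjardins [2], in the presence of drag, and by Vasseur–Yu [17]. Chen–Zhang–Zhu [4] proved global regularity for large spherically symmetric data. Their theorem also covers the three-dimensional system

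$$
\rho_t+\operatorname{div}(\rho \boldsymbol u)=0,\qquad (\rho \boldsymbol u)_t+\operatorname{div}(\rho \boldsymbol u\otimes \boldsymbol u)+A\nabla\rho^\gamma=2\alpha\operatorname{div}(\rho D(\boldsymbol u)) \tag{1.2}
$$

for $1<\gamma<3$. Later, Huang–Lei–Meng [9] allowed swirl in a disk, and Li [12] treated radial flows with a second viscosity. In the opposite direction, three-dimensional implosions were constructed by Merle–Raphaël–Rodnianski–Szeftel [15] for constant viscosities, and by Chen–Liu–Zhu [3] for viscosities that grow like a small power of $\rho$. These works leave open what happens to (1.1) without symmetry, and to (1.2) when $\gamma\ge3$.

Our main subject is the first question, for $V=\nu h\Delta \boldsymbol u$. After division by $h$, the Cauchy problem is

$$
\begin{cases}
h_t+\operatorname{div}(h\boldsymbol u)=0,\\
\boldsymbol u_t+\boldsymbol u\cdot\nabla \boldsymbol u+g\nabla h=\nu\Delta \boldsymbol u,\\
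(h,\boldsymbol u)|_{t=0}=(h_0,\boldsymbol u_0),\qquad (h,\boldsymbol u)\to(\bar h,\boldsymbol 0)\ \text{ as } |x|\to\infty,
\end{cases} \tag{1.3}
$$

with a constant $\bar h\ge0$. Systems of this type were studied by Bernardi–Pironneau [1]. Orenga [16] obtained weak solutions under a smallness condition, and Li–Pan–Zhu [13] developed a local theory with far-field vacuum. We know of no published global existence theorem for general large data.

Two features of (1.3) stand in the way:

- The derivative of the physical energy is $\nu\int h\,\boldsymbol u\cdot\Delta \boldsymbol u\,dx$, which has no sign. The energy and BD entropy estimates on which [4] is built are therefore lost.
- The equations are invariant under $(h,\boldsymbol u)\mapsto(\lambda^2h,\lambda \boldsymbol u)(\lambda^2t,\lambda x)$. The basic controlled quantities, $\int h\,dx$ and $\int|\operatorname{curl}\boldsymbol u|\,dx$, are unchanged by this scaling.

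These bounds therefore allow a large volume of water to collapse to a point at the self-similar rate

$$
h\sim (T-t)^{-1},\qquad |\boldsymbol u|\sim (T-t)^{-1/2}.
$$

A singularity that obeys these upper bounds is said to be of *Type I*. We prove that there is no such singularity, whatever the size and shape of the data. For the second question, we show that (1.2) has no localized self-similar implosion of spherical symmetry if $3\le\gamma\le7+4\sqrt2$.

Both results fall short of global regularity. Faster (Type II) singularities of (1.3) are not excluded, nor are singularities of (1.2) that are not self-similar. The argument for (1.3) also does not apply to the conservative viscous terms of [4].

The theorems are stated in §2, and the method is outlined in §3. In §4–§5 we bound the depth and the velocity by each other. In §6 we control the vorticity, and in §7 we prove a Liouville property for blow-up limits. The two theorems are proved in §8–§9. Appendix A collects the standard facts that we use.

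## 2. Main Theorems

### 2.1. The shallow water equations without symmetry

We assume that

$$
h_0\ge0,\qquad (h_0-\bar h,\boldsymbol u_0)\in H^s(\mathbb R^2)\quad\text{for all } s\in\mathbb N. \tag{2.1}
$$

**Definition 2.1.** A *regular solution* of (1.3) on $[0,T)$ is a classical solution with $h\ge0$ and $(h-\bar h,\boldsymbol u)\in C([0,T);H^s(\mathbb R^2))$ for all $s\in\mathbb N$.

By Lemma A.2, such a solution exists for a short time and is unique.

**Theorem 2.1.** *Assume (2.1), and let $(h,\boldsymbol u)$ be a regular solution of (1.3) on $[0,T)$ with $T<\infty$. Suppose that at least one of the following holds:*

1. $\displaystyle \sup_{0\le t<T}\sqrt{T-t}\,\|\boldsymbol u(t)\|_{L^\infty}<\infty$;
2. $\displaystyle \sup_{0\le t<T}\,(T-t)\,\|h(t)\|_{L^\infty}<\infty$.

*Then $(h,\boldsymbol u)$ extends as a regular solution beyond $T$.*

**Remark 2.1.** The two suprema may be arbitrarily large. Nothing is assumed about the profile, the location or the number of possible singularities. In particular, Theorem 2.1 excludes self-similar, discretely self-similar and rotating self-similar implosions at the natural scaling.

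### 2.2. The three-dimensional degenerate equations with $\gamma\ge3$

The scaling of (1.2) leads to solutions of the form

$$
\rho=(T-t)^{-\frac1{\gamma-1}}R(y),\qquad \boldsymbol u=(T-t)^{-\frac12}\,U(y)\frac{x}{|x|},\qquad y=\frac{|x|}{\sqrt{T-t}}. \tag{2.2}
$$

**Theorem 2.2.** *Let $A,\alpha>0$ and $3\le\gamma\le7+4\sqrt2$. If (2.2) is a smooth solution of (1.2) in $(-\infty,T)\times\mathbb R^3$ with $R>0$, then $R$ is nondecreasing. Consequently, there is no such solution whose density stays bounded at even one point as $t\to T$.*

**Remark 2.2.** The number $7+4\sqrt2\approx12.66$ also has a meaning for the Euler equations. It is the value of $\gamma$ at which the limiting similarity exponent $r_+=1+2(1+\sqrt\ell)^{-2}$ of [15], with $\ell=\frac2{\gamma-1}$, equals the parabolic exponent $2$.

## 3. Notations, Reformulations, and Main Strategies

### 3.1. Notations

We write $B_r(x)$ for a disk, $B_r=B_r(0)$, and $\|\cdot\|_\infty$ for the norm of $L^\infty(\mathbb R^2)$. The heat kernel is $\Gamma(t,x)=(4\pi t)^{-1}e^{-|x|^2/4t}$. The letter $C$ denotes absolute constants. The letter $C_0$ denotes constants that may also depend on the solution and on $T$, but not on $t<T$.

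After rescaling $x$, $\boldsymbol u$ and $h$, we take $g=\nu=1$ in §3–§8.

### 3.2. Reformulations

The vorticity $\omega=\operatorname{curl}\boldsymbol u$ satisfies

$$
\omega_t+\operatorname{div}(\omega \boldsymbol u)=\Delta\omega. \tag{3.1}
$$

The analogue of the effective viscous flux (Hoff [7], Lions [14]) is $G=\operatorname{div}\boldsymbol u-h$. It satisfies

$$
G_t-\Delta G=\operatorname{div}(h\boldsymbol u-\boldsymbol u\cdot\nabla \boldsymbol u),\qquad h_t+\boldsymbol u\cdot\nabla h=-h(h+G). \tag{3.2}
$$

If $\omega=0$, the Cole–Hopf transformation [8] gives

$$
\boldsymbol u=-2\nabla\log\psi,\qquad \psi_t-\Delta\psi=\tfrac12h\psi,\qquad\psi>0. \tag{3.3}
$$

### 3.3. Main strategies

We rescale near a supposed singularity and prove that every limit is trivial. This scheme is the one used by Koch–Nadirashvili–Seregin–Šverák [10] for incompressible flows. Here it has three ingredients.

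1. *The two Type I conditions are equivalent.* One direction uses the damping term $-h^2$ in (3.2). The other adapts the nonlinear adjoint method of Evans [5] to the vector Burgers operator.
2. *Blow-up limits are irrotational.* A drift of Type I cannot concentrate a quantity that diffuses, such as $|\omega|$.
3. *The wet region of a limit cannot shrink.* The depth does not diffuse, so it needs a different argument. By (3.3), the velocity at $(t,x)$ is an average, with positive weights, of the slopes $\frac{x-y}{t-\tau}$ of chords from earlier wet points $(\tau,y)$, and of velocities in the remote past. The outermost water therefore cannot retreat, whereas in a collapse it has to.

## 4. Upper Bound of the Depth by the Velocity

We begin with estimates at unit scale.

**Lemma 4.1.** *Let $(h,\boldsymbol u)$ be a regular solution on $[0,1]$ with*

$$
|\boldsymbol u|\le U\le1,\qquad h\le H,\qquad \sup_{t,x}\int_{B_1(x)}h(t,y)\,dy\le m .
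$$

*Then the following hold.*

1. *On $[\frac14,1]\times\mathbb R^2$,*
$$
\|\nabla \boldsymbol u\|_{L^8((\frac14,1)\times B_1(x))}\le C(U+H),\qquad |\boldsymbol u(t,x)-\boldsymbol u(s,y)|\le C(U+H)\big(|x-y|+|t-s|^{\frac12}\big)^{\frac12}.
$$
2. *For $t\in[\frac14,1]$, the field $\boldsymbol u(t)$ is log-Lipschitz with constant $C(U+H)$. For $0<\beta<1$, it also satisfies $\|\nabla \boldsymbol u(t)\|_\infty\le C_\beta\big(U+\sup_s\|h(s)\|_{C^\beta}\big)$.*
3. *For $t\in[\frac12,1]$, we have $\|G(t)\|_{C^{1/4}}\le C(m+U+UH)$.*

*Proof.* **1. The velocity.** Set $q(t)=\int_0^te^{(t-s)\Delta}h(s)\,ds$, and extend $q$ and $h$ by zero to $t<0$. Then $|q|+|\nabla q|\le CH$. By Lemma A.1, the $W^{2,1}_8$-norm of $q$ on each cylinder $(0,1)\times B_2(x)$ is at most $CH$.

The field $\boldsymbol w=\boldsymbol u+\nabla q$ satisfies

$$
\boldsymbol w_t+\boldsymbol u\cdot\nabla \boldsymbol w-\Delta \boldsymbol w=(\boldsymbol u\cdot\nabla)\nabla q,\qquad |\boldsymbol w|\le U+CH .
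$$

Lemma A.1 now bounds its $W^{2,1}_8$-norm on $(\frac14,1)\times B_1(x)$ by $C(U+H)$. In particular, $\nabla \boldsymbol w$ is bounded there, and $\boldsymbol w$ and $\nabla q$ are Hölder continuous. This proves (1).

The usual heat kernel estimates show that $\nabla q(t)$ is log-Lipschitz with constant $CH$, and that $|\nabla^2q|\le C_\beta\sup_s\|h(s)\|_{C^\beta}$. This proves (2).

**2. The flux.** Let $\boldsymbol F=h\boldsymbol u-\boldsymbol u\cdot\nabla \boldsymbol u$. By (1), its $L^8$-norm on $(\frac14,1)\times B_1(x)$ is at most $CU(U+H)$. By (3.2),

$$
G(t)=e^{(t-\frac14)\Delta}(\operatorname{div}\boldsymbol u-h)(\tfrac14)+\int_{1/4}^t\operatorname{div}e^{(t-s)\Delta}\boldsymbol F(s)\,ds .
$$

For $t\ge\frac12$, the $C^1$-norm of the first term is at most $C(U+m)$. For the second term, use Hölder's inequality on unit cells. The $L^{8/7}$-norms of $\nabla\Gamma$ over the cells of $(0,1)\times\mathbb R^2$ have a finite sum. The corresponding sum for $\nabla\Gamma(\cdot,\cdot+z)-\nabla\Gamma$ is at most $C|z|^{1/4}$. Since $U^2\le U$, (3) follows. $\square$

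**Lemma 4.2.** *Let $(h,\boldsymbol u)$ be a regular solution on $[0,T)$ with $L:=\int_0^T\|\boldsymbol u\|_\infty\,dt<\infty$. Then*

$$
\int_{B_1(x)}h(t,y)\,dy\le M:=\pi(1+L)^2\|h_0\|_\infty\qquad\text{for all } t<T,\ x\in\mathbb R^2. \tag{4.1}
$$

*If $N(t)$ is a nondecreasing function with $N(t)\ge\max\{\|\boldsymbol u(t)\|_\infty,1,\sqrt{2/T}\}$, then*

$$
\|h(t)\|_\infty\le C_0N(t)^2\qquad\text{for all } t<T .
$$

*Proof.* The measure $h\,dx$ is carried by the flow, and no particle moves farther than $L$. This gives (4.1).

Put $\Theta(t)=\sup_{s\le t}N(s)^{-2}\|h(s)\|_\infty$, which is finite for $t<T$. Fix $t\ge T/2$ and $\eta\in(0,1]$. Let $\tau=\eta^2N(t)^{-2}$, so that $\tau\le\min\{1,T/2\}$, and rescale $[t-\tau,t]$ to $[0,1]$. Since the volume is invariant under the scaling, Lemma 4.1 applies with

$$
U=\eta,\qquad H=\eta^2\Theta(t),\qquad m=M .
$$

Thus the rescaled flux satisfies $|G|\le B:=C(M+1+\eta^3\Theta(t))$ on $[\frac12,1]$.

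Along a particle path, (3.2) gives $\dot h\le h(B-h)$. So $z=h-B$ satisfies $\dot z\le-z^2$ while it is positive, and hence $h\le B+2$ at time $1$. In the original variables, this reads

$$
N(t)^{-2}\|h(t)\|_\infty\le C\eta^{-2}(M+1)+C\eta\,\Theta(t).
$$

Choose $\eta$ with $C\eta\le\frac12$. Taking the supremum in time yields $\Theta(t)\le\max\{\Theta(T/2),\,2C\eta^{-2}(M+1)\}$. $\square$

**Lemma 4.3.** *If $T<\infty$ and $\boldsymbol u$ is bounded on $[0,T)\times\mathbb R^2$, then the regular solution extends beyond $T$.*

*Proof.* Lemma 4.2, with a constant $N$, shows that $h$ is bounded. Apply Lemma 4.1 on time intervals of a fixed small length. Uniformly for $t\in[T/2,T)$, the field $\boldsymbol u(t)$ is log-Lipschitz and $G(t)$ is bounded in $C^{1/4}$.

Take two particle paths that arrive at $x$ and $y$ at time $t$, with $|x-y|\le1$. By Osgood's lemma, their distance on $[T/2,t]$ is at most $C_0|x-y|^\beta$, where $\beta\in(0,1)$ does not depend on $t$. Comparing the solutions of $\dot h=-h(h+G)$ along the two paths gives

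$$
|h(t,x)-h(t,y)|\le C_0|x-y|^{\beta/4}.
$$

By Lemma 4.1(2), $\nabla \boldsymbol u$ is bounded up to $T$. Lemma A.2 completes the proof. $\square$

## 5. Upper Bound of the Velocity by the Depth

The maximum principle bounds $\boldsymbol u$ in terms of $\nabla h$. The next lemma removes this derivative, although the drift is not known to be bounded.

**Lemma 5.1.** *Let $(h,\boldsymbol u)$ be a regular solution on $[-1,1]$ with $h\le H$, where $H\ge1$. Then*

$$
\sup_{-1\le t\le1}\|\boldsymbol u(t)\|_\infty\le4\sup_{-1\le t\le0}\|\boldsymbol u(t)\|_\infty+CH^2 .
$$

*Proof.* Denote the suprema on the left and on the right by $U$ and $U_0$. We may assume that $U\ge4U_0$ and $U^2\ge H$, and we must show that $U\le CH^2$.

**1. The adjoint density.** Choose $t_1\in(0,1]$, $x_1\in\mathbb R^2$ and a unit vector $e$ with $\boldsymbol u(t_1,x_1)\cdot e\ge\frac34U$. Lemma 4.1(1), applied at scale $U^{-1}$, gives

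$$
|\boldsymbol u(t_1,x)-\boldsymbol u(t_1,x_1)|\le CU\,(U|x-x_1|)^{1/2}.
$$

Hence, for a small absolute constant $c>0$, the Gaussian $\sigma_1(x)=\Gamma(cU^{-2},x-x_1)$ satisfies $\int\sigma_1\,\boldsymbol u(t_1)\cdot e\,dx\ge U/2$.

Solve backward in time

$$
\sigma_t+\operatorname{div}(\sigma \boldsymbol u)+\Delta\sigma=0\quad\text{on }[0,t_1],\qquad\sigma(t_1)=\sigma_1 .
$$

Since $\boldsymbol u$ is smooth with bounded derivatives, $\sigma(t)$ is a smooth positive probability density with Gaussian decay. For smooth $f$ with bounded derivatives,

$$
\frac d{dt}\int f\sigma\,dx=\int(f_t+\boldsymbol u\cdot\nabla f-\Delta f)\,\sigma\,dx. \tag{5.1}
$$

Define

$$
I=\int_0^{t_1}\!\!\int\frac{|\nabla\sigma|^2}{\sigma}\,dx\,dt,\qquad J=\int_0^{t_1}\!\!\int\sigma|\nabla \boldsymbol u|^2\,dx\,dt .
$$

By the Cauchy–Schwarz inequality, $\iint|\nabla\sigma|\le\sqrt I$ and $\iint\sigma|\operatorname{div}\boldsymbol u|\le\sqrt{2J}$.

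**2. Three inequalities.** Take $f=\boldsymbol u\cdot e$ in (5.1) and move the derivative from $h$ to $\sigma$. This gives

$$
\tfrac12U\le U_0+H\sqrt I. \tag{5.2}
$$

Taking $f=\frac12|\boldsymbol u|^2$ gives

$$
J\le\tfrac12U^2+\iint h\operatorname{div}(\sigma \boldsymbol u)\le\tfrac12U^2+H\sqrt{2J}+HU\sqrt I,
$$

and therefore

$$
\sqrt J\le C\big(U+H+H\sqrt I\big). \tag{5.3}
$$

Next, we have the entropy identity

$$
\frac d{dt}\int\sigma\log\sigma\,dx=\int\frac{|\nabla\sigma|^2}{\sigma}\,dx-\int\sigma\operatorname{div}\boldsymbol u\,dx .
$$

At time $t_1$ the entropy is at most $\log(CU^2)$. Since $|\boldsymbol u|\le U$ and $t_1\le1\le U$, we have $\int|x-x_1|^2\sigma(0)\,dx\le CU^2$. Gaussians minimize the entropy for a given second moment, so at time $0$ the entropy is at least $-\log(CU^2)$. Hence

$$
I\le C\log(2U)+\sqrt{2J}. \tag{5.4}
$$

**3. Conclusion.** By (5.3)–(5.4) and Young's inequality, $I\le C(U+H^2)$. Since $U_0\le U/4$, (5.2) gives $U\le CH\sqrt U+CH^2$. Thus $U\le CH^2$. $\square$

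**Corollary 5.1.** *Under either hypothesis of Theorem 2.1, there is $K\ge1$ such that*

$$
\|\boldsymbol u(t)\|_\infty\le\frac K{\sqrt{T-t}},\qquad\|h(t)\|_\infty\le\frac K{T-t}\qquad\text{for } 0\le t<T. \tag{5.5}
$$

*Proof.* Under hypothesis (1), apply Lemma 4.2 with $N(t)$ a large multiple of $(T-t)^{-1/2}$.

Assume hypothesis (2). Put $t_j=T(1-64^{-j})$ and $a_j=\sqrt{T-t_j}\,\sup_{t\le t_j}\|\boldsymbol u(t)\|_\infty$. For $j\ge1$, rescale $[2t_j-t_{j+1},t_{j+1}]$ to $[-1,1]$. The rescaled depth has a bound independent of $j$. Lemma 5.1 then gives

$$
a_{j+1}\le\tfrac18(4a_j+C_0).
$$

So $(a_j)$ is bounded, and hypothesis (1) holds. $\square$

## 6. Non-Concentration of the Vorticity

In §6–§7, $(h,\boldsymbol u)$ is a regular solution on $[0,T)$ that satisfies (5.5).

**Lemma 6.1.** *There is $\kappa=\kappa(K)>0$ such that, for all $r>0$, $x_0\in\mathbb R^2$ and $t<T$,*

$$
\int_{B_{r\sqrt{T-t}}(x_0)}|\omega(t,x)|\,dx\le C_0\,e^{r^2/8}\,(T-t)^{2\kappa}.
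$$

*Proof.* Choose a bounded nondecreasing function $a\in C^1([0,\infty))$ with $a(y)=Ky$ for $y\le4K$. Set

$$
\kappa=\tfrac14e^{-\sup a},\qquad Z(y)=\exp\Big(-\kappa\int_0^yze^{a(z)}\,dz\Big).
$$

Then $e^{-y^2/8}\le Z(y)\le e^{-\kappa y^2/2}$. With $s=T-t$ and $y=|x-x_0|/\sqrt s$, define $\zeta(t,x)=s^{-2\kappa}Z(y)$. This function is $C^2$ in $x$. Since $Z'\le0$, (5.5) gives

$$
\begin{aligned}
s^{1+2\kappa}(\zeta_t+\boldsymbol u\cdot\nabla\zeta+\Delta\zeta)
&\le2\kappa Z+\Big(\frac y2-K+\frac1y\Big)Z'+Z''\\
&=\kappa Z\Big[2-e^{a}\Big(2+(a'-K)y+\big(\tfrac12-\kappa e^a\big)y^2\Big)\Big].
\end{aligned}
$$

We have $\kappa e^a\le\frac14$. Moreover $(a'-K)y+\frac14y^2\ge0$, because $a'=K$ for $y\le4K$, while $a'\ge0$ and $\frac14y^2\ge Ky$ for $y\ge4K$. Since $e^a\ge1$, the right-hand side is nonpositive.

By (3.1) and Kato's inequality, $|\omega|_t+\operatorname{div}(|\omega|\boldsymbol u)\le\Delta|\omega|$. Hence $\int|\omega|\zeta\,dx$ is nonincreasing. Its initial value is at most $C(K)T^{1-2\kappa}\|\omega(0)\|_\infty$, and the lemma follows. $\square$

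## 7. A Liouville Property of Blow-Up Limits

### 7.1. Blow-up limits

Take any sequences $x_k\in\mathbb R^2$, $t_k\to T$ with $t_k<T$, and $\lambda_k\to\infty$. For $-\lambda_k^2t_k\le t\le0$, define

$$
(h_k,\boldsymbol u_k)(t,x)=(\lambda_k^{-2}h,\ \lambda_k^{-1}\boldsymbol u)\big(t_k+\lambda_k^{-2}t,\ x_k+\lambda_k^{-1}x\big). \tag{7.1}
$$

By (5.5) and (4.1),

$$
|\boldsymbol u_k|\le\frac K{\sqrt{|t|}},\qquad0\le h_k\le\frac K{|t|},\qquad\int_{B_{\lambda_k}}h_k(t)\,dx\le M. \tag{7.2}
$$

On compact subsets of $\{t<0\}$, Lemma 4.1(1) bounds $\boldsymbol u_k$ in a Hölder norm and $\nabla \boldsymbol u_k$ in $L^8$. The continuity equation bounds $\partial_th_k$ in $W^{-1,\infty}$. By the Arzelà–Ascoli theorem, along a subsequence:

- $\boldsymbol u_k\to \boldsymbol u^*$ locally uniformly in $\{t<0\}$, and $\nabla \boldsymbol u_k\rightharpoonup\nabla \boldsymbol u^*$ in $L^8_{\rm loc}$;
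- $h_k(t)\rightharpoonup h^*(t)$ weakly\* in $L^\infty(\mathbb R^2)$ for every $t<0$.

We call any such pair $(h^*,\boldsymbol u^*)$ a *blow-up limit*. It solves the equations of (1.3) in distributions and satisfies the pointwise bounds in (7.2). Moreover, $\int h^*(t)\,dx\le M$.

**Lemma 7.1.** *Every blow-up limit has the form $\boldsymbol u^*=-2\nabla\log\psi$, where $\psi>0$ and, for all $s<t<0$,*

$$
\psi(t,x)=e^{(t-s)\Delta}\psi(s)(x)+\frac12\int_s^t\!\!\int\Gamma(t-\tau,x-y)\,(h^*\psi)(\tau,y)\,dy\,d\tau. \tag{7.3}
$$

*Proof.* **1. The limit is irrotational.** The original time $t'=t_k+\lambda_k^{-2}t$ satisfies $T-t'\ge\lambda_k^{-2}|t|$. So Lemma 6.1 gives

$$
\int_{B_r}|\operatorname{curl}\boldsymbol u_k(t)|\,dx\le C_0\,e^{r^2/(8|t|)}\big(T-t_k+\lambda_k^{-2}|t|\big)^{2\kappa}\longrightarrow0 .
$$

Hence $\boldsymbol u^*=\nabla\varphi$ for the continuous function $\varphi(t,x)=\int_0^1\boldsymbol u^*(t,\theta x)\cdot x\,d\theta$.

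**2. The Cole–Hopf transformation.** By the velocity equation, the distribution $\varphi_t+\frac12|\nabla\varphi|^2+h^*-\Delta\varphi$ depends only on $t$. Testing it with a fixed function of $x$ shows that it is the derivative of a continuous function of $t$. Subtracting that function from $\varphi$, we obtain

$$
\varphi_t-\Delta\varphi=-\tfrac12|\boldsymbol u^*|^2-h^*.
$$

The right-hand side is locally bounded, so $\varphi\in W^{2,1}_{p,\rm loc}$ for all $p<\infty$. By the chain rule, $\psi=e^{-\varphi/2}$ solves (3.3). On compact time intervals, $\psi$ grows at most exponentially in $|x|$. Uniqueness for the heat equation in this class gives (7.3). $\square$

### 7.2. The wet region cannot retreat

Let $\Sigma$ be the closure in $\{t<0\}$ of the set $\{(t,x):x\in\operatorname{supp}h^*(t)\}$. For a unit vector $e$ and $\varepsilon>0$, put

$$
\ell(t,x)=x\cdot e+\varepsilon t .
$$

The derivative of $\ell$ along a path with velocity $\boldsymbol u^*$ is $\boldsymbol u^*\cdot e+\varepsilon$.

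**Lemma 7.2.** *Let $t<0$ and $x\in\mathbb R^2$. Suppose that $\ell(\tau,y)\le\ell(t,x)$ for every $(\tau,y)\in\Sigma$ with $\tau\le t$. Then*

$$
\boldsymbol u^*(t,x)\cdot e+\varepsilon>0 .
$$

*Proof.* Set $z=(\boldsymbol u^*\cdot e+\varepsilon)\psi=(\varepsilon-2e\cdot\nabla)\psi$. A direct computation gives

$$
(\varepsilon-2e\cdot\nabla_x)\,\Gamma(t-\tau,x-y)=\frac{\ell(t,x)-\ell(\tau,y)}{t-\tau}\,\Gamma(t-\tau,x-y).
$$

Applying $\varepsilon-2e\cdot\nabla$ to (7.3), we find

$$
z(t,x)=e^{(t-s)\Delta}z(s)(x)+\frac12\int_s^t\!\!\int\frac{\ell(t,x)-\ell(\tau,y)}{t-\tau}\,\Gamma(t-\tau,x-y)\,(h^*\psi)(\tau,y)\,dy\,d\tau .
$$

The double integral is nonnegative by assumption. Choose $s<t$ so negative that $K|s|^{-1/2}<\varepsilon$. Then $z(s)>0$ everywhere, so the first term is positive. $\square$

**Lemma 7.3.** *If a blow-up limit satisfies $\Sigma\subset\{|x|\le2K\sqrt{|t|}\}$, then $h^*=0$.*

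*Proof.* Fix $e$, $\varepsilon>0$ and $t_1<0$, and suppose that $\Sigma\cap\{t\le t_1\}$ is not empty. On $\Sigma$ we have $\ell\le2K\sqrt{|t|}-\varepsilon|t|$, which tends to $-\infty$ as $t\to-\infty$. So $\ell$ attains its maximum $b$ over $\Sigma\cap\{t\le t_1\}$ at some point $(t_0,x_0)$.

**1. The maximum is attained at time $t_1$.** Suppose that $t_0<t_1$. Lemma 7.2 applies at $(t_0,x_0)$. By the locally uniform convergence, there are $c>0$ and $0<r<t_1-t_0$ such that, for large $k$,

$$
\boldsymbol u_k\cdot e+\varepsilon\ge c\qquad\text{on } Q=[t_0-r,t_0+r]\times\overline{B_r(x_0)} .
$$

Fix $\delta\in(0,r/2]$ with $K|t_1|^{-1/2}\delta\le r/2$. Since $(t_0,x_0)\in\Sigma$, there are a time $t'$ with $|t'-t_0|<r/2$ and a disk $B'\subset B_{r/2}(x_0)$ such that

$$
\int_{B'}h^*(t')\,dx>0,\qquad\ell(t',\cdot)\ge b-\tfrac12c\delta\quad\text{on } B' .
$$

The particle paths of $\boldsymbol u_k$ that start in $B'$ at time $t'$ stay in $Q$ until $t'+\delta$. Along them $\ell$ increases by at least $c\delta$. They therefore end in

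$$
E=\big\{x\in\overline{B_r(x_0)}:\ \ell(t'+\delta,x)\ge b+\tfrac12c\delta\big\}.
$$

Conservation of volume gives $\int_Eh_k(t'+\delta)\,dx\ge\int_{B'}h_k(t')\,dx$. In the limit, $\int_Eh^*(t'+\delta)\,dx>0$. Since $t'+\delta<t_1$, this contradicts the definition of $b$.

**2. Conclusion.** By Step 1,

$$
x\cdot e+\varepsilon t\le2K\sqrt{|t_1|}\qquad\text{on }\Sigma\cap\{t\le t_1\}.
$$

Let $t_1\to0$ and $\varepsilon\to0$. Then $x\cdot e\le0$ on $\Sigma$ for every unit vector $e$, so $\Sigma\subset\{x=0\}$. Since $h^*(t)$ is a bounded function, it vanishes. $\square$

### 7.3. Triviality of all blow-up limits

A general limit need not have compact support. Its volume is finite, however, and so a rescaling at a coarser scale reduces it to the previous case.

**Lemma 7.4.** *Every blow-up limit is identically zero.*

*Proof.* **1. The depth.** Let $(h^*,\boldsymbol u^*)$ be the limit of (7.1). Fix $t_*<0$, and put $M_*=\int h^*(t_*)\,dx$, which is finite. For each $j\in\mathbb N$, choose $k(j)\ge j$ so large that $\lambda_{k(j)}\ge j^2$ and

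$$
\Big|\int_{B_r}\big(h_{k(j)}-h^*\big)(t_*)\,dx\Big|\le\frac1j\qquad\text{for } r=\sqrt j\ \text{ and } r=j^2 .
$$

Define

$$
(\tilde h_j,\tilde{\boldsymbol u}_j)(t,x)=\big(j^2h_{k(j)},\ j\,\boldsymbol u_{k(j)}\big)(j^2t,jx).
$$

This sequence again has the form (7.1), with the scales $\lambda_{k(j)}/j\to\infty$. Let $(\tilde h,\tilde{\boldsymbol u})$ be a blow-up limit of it.

At time $j^{-2}t_*$, the integrals of $\tilde h_j$ over $B_{1/\sqrt j}$ and over $B_j$ both tend to $M_*$. Fix $t<0$ and let $j$ be large. By (7.2), a particle moves at most $d=2K\sqrt{|t|}$ between the times $t$ and $j^{-2}t_*$. Therefore

$$
M_*-o(1)\le\int_{B_{d+1/\sqrt j}}\tilde h_j(t)\,dx\le\int_{B_{j-d}}\tilde h_j(t)\,dx\le M_*+o(1).
$$

It follows that $\int_{B_r}\tilde h(t)\,dx=M_*$ for every $r>d$. Thus $\tilde h(t)$ has volume $M_*$ and is supported in $\overline{B_d}$. Lemma 7.3 gives $M_*=0$. Since $t_*$ was arbitrary, $h^*=0$.

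**2. The velocity.** Now $\Sigma$ is empty. Lemma 7.2 gives $\boldsymbol u^*\cdot e>-\varepsilon$ at every point, for all $e$ and all $\varepsilon>0$. Hence $\boldsymbol u^*=\boldsymbol 0$. $\square$

## 8. Proof of Theorem 2.1

By Corollary 5.1, the bounds (5.5) hold. By Lemma 4.3, it suffices to show that $\boldsymbol u$ is bounded. Suppose that it is not, and let

$$
N(t)=\max\Big\{\sup_{s\le t}\|\boldsymbol u(s)\|_\infty,\ 1,\ \sqrt{2/T}\Big\}.
$$

Then there are $t_k\to T$ and $x_k\in\mathbb R^2$ such that

$$
\lambda_k:=N(t_k)\to\infty,\qquad|\boldsymbol u(t_k,x_k)|\ge\tfrac12\lambda_k .
$$

By Lemma 4.2, the rescaled solutions (7.1) satisfy

$$
|\boldsymbol u_k|\le1,\quad h_k\le C_0\quad\text{on }[-1,0]\times\mathbb R^2,\qquad|\boldsymbol u_k(0,0)|\ge\tfrac12 .
$$

The Hölder estimate of Lemma 4.1(1) gives $\delta>0$, independent of $k$, with $|\boldsymbol u_k(-\delta,0)|\ge\frac14$. So there is a blow-up limit with $\boldsymbol u^*(-\delta,0)\ne\boldsymbol 0$. This contradicts Lemma 7.4. $\square$

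## 9. Proof of Theorem 2.2

After rescaling $x$ and $\boldsymbol u$, which changes $A$, we may take $2\alpha=1$. Put

$$
a=\frac1{\gamma-1},\qquad W=U+\frac y2,\qquad q=\frac Uy,\qquad c^2=A\gamma R^{\gamma-1},\qquad E=U'+2q+a .
$$

For spherically symmetric flows, the momentum equation in (1.2) is

$$
u_t+uu_r+A\gamma\rho^{\gamma-1}(\log\rho)_r=\Big(u_r+\frac{2u}r\Big)_r+(\log\rho)_r\,u_r .
$$

Substituting (2.2) into this equation and into the continuity equation gives

$$
\frac U2+WU'+(c^2-U')\frac{R'}R=E',\qquad W\frac{R'}R=-E. \tag{9.1}
$$

**1. The sign of $W$.** The second equation is equivalent to $(y^2RW)'=(\frac32-a)y^2R$. Since $a\le\frac12$, we obtain $W>0$ for $y>0$. At the origin, $W(0)=0$ gives $E(0)=0$, and hence $U'(0)=-a/3$.

**2. A differential inequality for $E$.** In the first equation of (9.1), use $R'/R=-E/W$ and $WU'=W(E-a-2q)$. This yields

$$
E'=\Big(W-\frac{c^2-U'}W\Big)E-y\Big(2q^2+\big(a+\tfrac12\big)q+\frac a2\Big). \tag{9.2}
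$$

The quadratic polynomial in $q$ has discriminant $a^2-3a+\frac14$. For $0<a\le\frac12$, this is nonpositive exactly when $a\ge\frac32-\sqrt2$, that is, when $\gamma\le7+4\sqrt2$. In this range, $E'\le bE$, where $b$ is the coefficient of $E$ in (9.2).

**3. Conclusion.** Since $c^2(0)-U'(0)>0$, we have $b\to-\infty$ as $y\to0^+$. Thus $b$ is bounded above on every interval $(0,Y]$. Grönwall's inequality for the positive part of $E$, together with $E(0)=0$, gives $E\le0$. Therefore $R'=-RE/W\ge0$. In particular, $\rho(t,x)\ge(T-t)^{-a}R(0)$ for all $x$. $\square$

## Appendix A. Some Basic Lemmas

The first lemma combines the interior $L^p$-estimate with the parabolic Sobolev embedding.

**Lemma A.1** ([11, Chapters II and IV]). *Let $|\boldsymbol b|\le1$, and let $f\in W^{2,1}_8$ solve $f_t+\boldsymbol b\cdot\nabla f-\Delta f=F$ in $(0,1)\times B_2$. Then*

$$
\|f\|_{W^{2,1}_8((\frac14,1)\times B_1)}\le C\big(\|f\|_{L^\infty((0,1)\times B_2)}+\|F\|_{L^8((0,1)\times B_2)}\big).
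$$

*The left-hand side controls the sup-norms of $f$ and $\nabla f$ on $(\frac14,1)\times B_1$. It also controls their Hölder seminorms of exponent $\frac12$ in the parabolic distance.*

The second lemma is the standard local theory for a transport equation coupled with a uniformly parabolic system. It needs no lower bound on $h$, because $h$ does not multiply the velocity equation in (1.3).

**Lemma A.2.** *Under (2.1), problem (1.3) has a unique regular solution on a maximal interval $[0,T_*)$. If $T_*<\infty$, then $\|h(t)\|_\infty+\|\boldsymbol u(t)\|_{W^{1,\infty}}$ is unbounded as $t\to T_*$.*

*Proof.* Take $g=\nu=1$, and let $s\ge3$. For $|\varsigma|\le s$, the Gagliardo–Nirenberg inequality gives

$$
\|\partial^\varsigma\operatorname{div}(h\boldsymbol u)-\boldsymbol u\cdot\nabla\partial^\varsigma h\|_{L^2}\le C_s\big((\|h\|_\infty+\bar h)\|\nabla \boldsymbol u\|_{H^s}+\|\nabla \boldsymbol u\|_\infty\|h-\bar h\|_{H^s}\big).
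$$

Integrating the pressure term by parts, we find that $X=\|(h-\bar h,\boldsymbol u)\|_{H^s}^2$ satisfies

$$
X'+\|\nabla \boldsymbol u\|_{H^s}^2\le C_s\big(1+\bar h+\|h\|_\infty+\|\boldsymbol u\|_{W^{1,\infty}}\big)^2X .
$$

The usual iteration, which contracts in $L^2$, then gives a unique solution on an interval whose length depends only on $\bar h$ and the $H^3$-norm of the data. The continuity equation preserves $h\ge0$. The continuation criterion follows from the same inequality. $\square$
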